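\documentclass[reqno,11pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uT}{\underline T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Peierls estimates for triangles in $d=1$]
{Peierls estimates for single triangles\\
in $d=1$ Ising models with long range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassandro, Ferrari, Merola and Presutti, \cite{CFMP}, represent the
configurations of the Ising chain with couplings $|x-y|^{-2+\al}$,
$0\le\al\le1/2$, by triangles, and prove a Peierls bound for certain clusters of
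triangles. We show that the same bound holds for every family of triangles, and
in particular for a single one. The proof flips one interval and uses one
binomial estimate. The phase transition, including the inverse square case,
follows by summing over the triangles which contain the origin. We also give
short proofs of the energy and entropy estimates for the original contours.

\medskip\noindent
Key words: Long range Ising chain, Peierls argument, Kirkwood--Salsburg
equations, Phase transitions
\end{abstract}

\maketitle

\section{Introduction}

The Peierls argument works for nearest neighbor systems because the energy gained
by erasing a contour does not depend on the rest of the configuration. In a chain
with couplings $|x-y|^{-2+\al}$ this is no longer so. An isolated droplet of
length $L$ has energy of order $L^\al$, or $\ln L$ when $\al=0$, but smaller
droplets near its ends may screen it, and then nothing need be gained by flipping
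it. Screening is the main obstacle to a direct proof that such chains order.

The phase transition for $0<\al<1$ is due to Dyson, \cite{Dyson}, and can also be
obtained by reflection positivity, \cite{FILS}. Neither method reaches $\al=0$,
which Fr\"ohlich and Spencer, \cite{FS}, settled by grouping the interfaces into
multiscale contours. Cassandro, Ferrari, Merola and Presutti, \cite{CFMP}, paired
the interfaces into triangles, clustered the triangles into contours, and proved
Peierls estimates for $0\le\al\le1/2$ when the nearest neighbor coupling is
large. Their entropy bound rests on a renormalization map which associates a tree
to each contour. The restrictions on the couplings were studied in
\cite{LP,BEEKR}. They were removed by Affonso, Bissacot, Corsini and Welsch,
\cite{ABCW}, who return to the contours of \cite{FS} and count them by coverings
at all scales. Ding, Huang and Maia, \cite{DHM}, use instead a multiscale
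balancing of the configuration, for $\al>0$.

A second line of work goes through the FK representation and a block
renormalization of long range percolation, \cite{NS,ACCN}. Its shortest version
known to us is by Duminil-Copin, Garban and Tassion, \cite{DGT}. Wang, Li, Chen
and Yao, \cite{WLCY}, have recently used this approach to characterize the
summable ferromagnetic couplings which order. These papers do not deal with the
weights of the contours.

We consider the model of \cite{CFMP}. The configurations $\si\in\{-1,1\}^\Z$ have
finitely many minus spins, and their energy is
\begin{equation}\label{model}
H(\si)=\sum_{x<y}J(y-x)\mathbf 1_{\si_x\ne\si_y},\qquad
J(n)=n^{-2+\al}\quad(n\ge2),\qquad 0\le\al\le\tfrac12 ,
\end{equation}
where $J(1)\ge1$ is a constant, large enough depending on $\al$. For a finite
interval $\La$, the Gibbs measure $\mu_\La^+$ is the probability proportional to
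$e^{-\beta H}$ on the configurations which are $+1$ outside $\La$. We set
\begin{equation}\label{hdef}
h(L)=L^\al,\quad\zeta=1\quad\text{if }\al>0;\qquad\qquad
h(L)=\ln L+4,\quad\zeta=2\quad\text{if }\al=0 .
\end{equation}
(In \cite{CFMP}, $\zeta$ has the same value for $\al=0$ and the smaller value
$3-2^{1+\al}$ for $\al>0$.) Our main result is that, for $\beta$ large and for
\emph{any} family $\cF$ of triangles,
\begin{equation}\label{intro}
\mu_\La^+\big(\text{all the triangles of $\cF$ are present}\big)
\le\prod_{T\in\cF}e^{-\zeta\beta h(|T|)/2}.
\end{equation}
When $\cF$ is a contour this gives the Peierls bound of \cite{CFMP}. When $\cF$
is a single triangle it gives the phase transition, with no contours to count.

The idea is to look at a shortest triangle $T$ of $\cF$. If $T$ is not screened,
we erase it and gain its energy. If it is screened, there is a cloud of shorter
triangles near it. We then erase nothing, and add the cloud to $\cF$. The
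probability in \eqref{intro} is thus bounded by probabilities of the same kind,
with coefficients so small that the worst case must be $\cF=\emptyset$. The
argument needs no clustering, no sequence of scales and no correlation
inequality, and it is the same for $\al=0$ and for $\al>0$.

The triangles, and the energy estimate for an unscreened triangle, come from
\cite{CFMP}. Closing a linear system of relations between correlation functions
in a weighted sup norm is the Kirkwood--Salsburg method, \cite[Chapter 4]{Ruelle},
which Minlos and Sinai applied to contours, \cite{MS}. What we add is the
inequality \eqref{KS} below, in which screening enters through higher correlation
functions.

Section \ref{sec:2} recalls the triangles and estimates the effect of erasing one
of them. Section \ref{sec:3} proves \eqref{intro} and the phase transition. With
the elementary computation in Appendix \ref{app}, this is the whole proof.
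Section \ref{sec:4} is a complement. It shows that the two deterministic
estimates on contours in \cite{CFMP}, Theorems 3.2 and 4.1 there, also have short
proofs. No result of \cite{CFMP} is assumed.

\section{Spins and triangles}\label{sec:2}

A \emph{triangle} is a bounded open interval $T$ with endpoints in $\Z+1/2$; it
is the basis of the triangle drawn in \cite{CFMP}. Its length $|T|$ is the number
of sites it contains. We fix a total order on the triangles in which shorter ones
come before longer ones.

The \emph{interface points} of $\si$ are the points $x+1/2$ with
$\si_x\ne\si_{x+1}$. Their number is finite and even. Select the first triangle
whose endpoints are both interface points, discard these two points, and repeat
until none is left. Call $\uT$ the family of the selected triangles. (In
\cite{CFMP} ties between equal lengths are broken by displacing the points
slightly, which is one choice of the order.) Since
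\begin{equation}\label{parity}
\si_x=(-1)^{\#\{T\in\uT:\ x\in T\}},
\end{equation}
we may identify $\si$ with $\uT$. We will use two properties of the construction.

First, if $a$ and $a'$ are endpoints of distinct triangles $T$ and $T'$ of $\uT$,
then
\begin{equation}\label{sep}
|a-a'|\ge\min\{|T|,|T'|\},
\end{equation}
because both points were available when the earlier of the two triangles was
selected. In particular the triangles of $\uT$ are nested or disjoint.

Second, \emph{flipping the spins in $T\in\uT$ produces the configuration
$\uT\setminus T$}. Indeed the flip removes the two endpoints of $T$ from the set
of interface points, and every other triangle of $\uT$ is still the first
available one when its turn comes. If the spins were $+1$ outside an interval
$\La$, they remain so.

We call a pair of sites $\{x,y\}$ a bond of weight $J(|x-y|)$, and say that it is
broken if $\si_x\ne\si_y$. Let
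\begin{equation}\label{EPW}
E(L)=\sum_{x=1}^L\sum_{y>L}J(y-x),\qquad
P(L)=\sum_{x=1}^L\sum_{y=L+1}^{2L}J(y-x),\qquad W=4P-2E .
\end{equation}
We check in Appendix \ref{app} that, for $J(1)$ large enough,
\begin{equation}\label{W}
W(L)\ge\tfrac14E(L),\qquad W(L)\ge\zeta h(L)+16\qquad\text{for all }L\ge1 .
\end{equation}
The term $16$ is needed only in Section \ref{sec:4}. We also note that
\begin{equation}\label{hlog}
h(L)\ge1,\qquad h(L)\ge\kappa(1+\ln L),
\end{equation}
with $\kappa=\al$ if $\al>0$ and $\kappa=1$ if $\al=0$.

A set $B\subset\Z$ is \emph{$\delta$-sparse at} $a\in\Z+1/2$ if, for every
integer $r\ge1$, each of the intervals $(a-r,a)$ and $(a,a+r)$ contains at most
$\delta r$ sites of $B$. In that case, let $I$ be an interval with endpoint $a$,
and let $f\ge0$ be a summable function on the sites of $I$ which does not
increase with the distance from $a$. Then
\begin{equation}\label{abel}
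\sum_{x\in I\cap B}f(x)\le\delta\sum_{x\in I\cap\Z}f(x).
\end{equation}
This is the definition when $f$ is the indicator of the $r$ sites of $I$ nearest
to $a$, and a general $f$ is a positive combination of such indicators.

\begin{lemma}\label{lem:erase}
Let $T\in\uT$, and let $B$ be the set of sites covered by the triangles of $\uT$
strictly shorter than $T$. If $B$ is $\delta$-sparse at both endpoints of $T$,
then
\[
H(\uT)-H(\uT\setminus T)\ge(1-32\delta)\,W(|T|).
\]
\end{lemma}

\begin{proof}
Write $T=(a,a')$ and $L=|T|$. The flip changes the state of the bonds with
exactly one end in $T$, whose total weight is $2E(L)$. If those among them which
are broken in $\uT$ have weight $U$, the energy decreases by $2U-2E(L)$.

Let $I=(a-L,a'+L)$. By \eqref{sep}, a triangle of $\uT\setminus T$ of length at
least $L$ has no endpoint in $I$, so it contains either all of $I$ or none of it.
By \eqref{parity}, a bond from $T$ to $I\setminus T$ is therefore broken unless
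it has an end in $B$.

The bonds from $T$ to $(a',a'+L)$ have weight $P(L)$. Fix the left end and apply
\eqref{abel} at $a'$: the bonds whose right end is in $B$ have weight at most
$\delta P(L)$. The same holds with the two ends exchanged, and on the other side
of $T$. Hence $U\ge2(1-2\delta)P(L)$, and the energy decreases by at least
$W(L)-8\delta P(L)$. Finally $P\le E\le4W$ by \eqref{W}.
\end{proof}

\section{Clouds and Peierls estimates}\label{sec:3}

\subsection{Clouds}

Let $K=256$. A \emph{cloud around} a triangle $T$ is a family of $n\ge1$
triangles of a common length $\ell<|T|$, each having an endpoint at distance less
than $Kn\ell^3$ from an endpoint of $T$. Given $n$ and $\ell$, there are at most
$8Kn\ell^3$ triangles to choose from, so the number of clouds is at most
\begin{equation}\label{count}
\binom{8Kn\ell^3}{n}\le(8eK\ell^3)^n .
\end{equation}

\begin{lemma}\label{lem:cloud}
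If $T\in\uT$ and no subfamily of $\uT$ is a cloud around $T$, then
\[
H(\uT)-H(\uT\setminus T)\ge\tfrac34\,\zeta h(|T|).
\]
\end{lemma}

\begin{proof}
Fix an endpoint $a$ of $T$ and integers $r\ge1$ and $\ell<|T|$. Suppose that
exactly $n\ge1$ triangles of $\uT$ of length $\ell$ meet $(a,a+r)$. By
\eqref{sep} none of them contains $a$, so each has its left endpoint in
$(a,a+r)$. They do not form a cloud, hence $Kn\ell^3<r$, and they cover at most
$n\ell<r/(K\ell^2)$ sites. Summing over $\ell$, the triangles shorter than $T$
cover at most $2r/K=r/128$ sites of $(a,a+r)$. The same holds for $(a-r,a)$. We
conclude by Lemma \ref{lem:erase}, with $\delta=1/128$, and \eqref{W}.
\end{proof}

\subsection{Peierls estimates}

For $b>0$ and a finite family $\cF$ of triangles, let
\[
w_b(\cF)=\prod_{T\in\cF}e^{-b\,h(|T|)},\qquad w_b(\emptyset)=1 .
\]

\begin{thm}\label{thm:main}
Let $0\le\al\le1/2$ and let $J(1)$ be so large that \eqref{W} holds. There is
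$\beta_0=\beta_0(\al)$ such that, for all $\beta\ge\beta_0$, all finite intervals
$\La$ and all finite families $\cF$ of triangles,
\[
\mu_\La^+(\cF\subset\uT)\le w_{\zeta\beta/2}(\cF).
\]
\end{thm}

\begin{proof}
Put $b=\zeta\beta/2$ and $\rho(\cF)=\mu_\La^+(\cF\subset\uT)$. Let
$\cF\ne\emptyset$ and let $T$ be a shortest triangle of $\cF$. We claim that
\begin{equation}\label{KS}
\rho(\cF)\le e^{-\frac32b\,h(|T|)}\,\rho(\cF\setminus T)
+\sum_{\cG\text{ cloud around }T}\rho(\cF\cup\cG).
\end{equation}
The sum accounts for the configurations $\uT\supset\cF$ which contain a cloud
around $T$. On the remaining ones, the map $\uT\mapsto\uT\setminus T$ is
injective and takes values in the event that $\cF\setminus T$ is present. By
Lemma \ref{lem:cloud} it multiplies the Gibbs weight by at least
$e^{\frac32b\,h(|T|)}$. This proves \eqref{KS}.

Let $X$ be the maximum of $\rho/w_b$ over all finite families. It is attained,
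because only finitely many families have $\rho>0$, and $X\ge1$, because the ratio
is $1$ for the empty family. The triangles of a cloud $\cG$ around $T$ are
shorter than all those of $\cF$. Thus $\cG$ is disjoint from $\cF$ and
$w_b(\cF\cup\cG)=w_b(\cF)w_b(\cG)$. Dividing \eqref{KS} by $w_b(\cF)$ and using
\eqref{count}, we get for every nonempty $\cF$
\[
\frac{\rho(\cF)}{w_b(\cF)}\le X\Big\{e^{-b/2}
+\sum_{\ell\ge1}\sum_{n\ge1}\big(8eK\ell^3e^{-b\,h(\ell)}\big)^n\Big\}.
\]
By \eqref{hlog}, $e^{-b\,h(\ell)}\le(e\ell)^{-\kappa b}$, so the expression in
braces is less than $1$ for $b$ large, depending only on $\al$. The maximum is
then attained at the empty family, and $X=1$.
\end{proof}

\subsection{Phase transitions}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm:main}, for every interval $I$ of $L$
sites,
\begin{equation}\label{droplet}
\mu_\La^+(\si_x=-1\text{ for all }x\in I)
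\le\mu_\La^+(\text{some triangle of $\uT$ contains }I)
\le\sum_{m\ge L}m\,e^{-\zeta\beta h(m)/2}.
\end{equation}
In particular there are at least two Gibbs states when $\beta$ is large.
\end{cor}

\begin{proof}
Suppose that $\si=-1$ on $I$. By \eqref{parity} some triangle meets $I$, and it
contains $I$ because no interface point lies between two sites of $I$. At most
$m$ triangles of length $m$ contain $I$, and none if $m<L$. Applying Theorem
\ref{thm:main} to each of them gives \eqref{droplet}.

For $L=1$ the right side tends to $0$ as $\beta\to\infty$, by \eqref{hlog}. So,
for $\beta$ large, $\si_0$ has positive mean in every limit point of $\mu_\La^+$
as $\La\uparrow\Z$. The global spin flip gives a second Gibbs state.
\end{proof}

We remark that the phase transition extends to all $0\le\al<1$ and all $J(1)>0$
in the usual way. Such a coupling dominates a positive multiple of the one
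treated above with $\al=0$, and by Griffiths' inequality, \cite{Griffiths}, the
mean of $\si_0$ under $\mu_\La^+$ is a nondecreasing function of the
ferromagnetic couplings. We do not claim Theorem \ref{thm:main} in this larger
range.

\section{Energy and entropy of contours}\label{sec:4}

Theorem \ref{thm:main} bounds the probability of a contour however contours are
defined. In this section we take the definition of \cite{CFMP} and recover the
two estimates proved there.

\subsection{Contours}

The \emph{mass} of a family $\Ga$ of triangles is $|\Ga|=\sum_{T\in\Ga}|T|$, and
its \emph{hull} is the smallest interval containing its triangles. The endpoints
of $\Ga$ are those of its triangles, and $\dist(\Ga,\Ga')$ is the least distance
between an endpoint of $\Ga$ and one of $\Ga'$. We fix any constant $c$ with
\begin{equation}\label{c}
\sum_{M\ge1}\frac1{cM^2}\le\frac18 ,
\end{equation}
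which is implied by the condition on $c$ in \cite{CFMP}. Two disjoint nonempty
subfamilies of $\uT$ are \emph{separated} if one of the following holds:
\begin{itemize}
\item[(i)] their hulls are disjoint, and
$\dist(\Ga,\Ga')>c\min\{|\Ga|,|\Ga'|\}^3$;
\item[(ii)] the hull of one of them, say $\Ga$, contains no endpoint of the
other, and $\dist(\Ga,\Ga')>c|\Ga|^3$.
\end{itemize}
Both conditions pass to subfamilies. Hence the partitions of $\uT$ into pairwise
separated classes, which include the trivial partition, are closed under common
refinement. The classes of the finest one are the \emph{contours} of $\uT$; this
is the construction in \cite[Appendix B]{CFMP}. We use only two consequences.
\begin{itemize}
\item[\bf C.1] Distinct contours of $\uT$ satisfy
$\dist(\Ga,\Ga')>c\min\{|\Ga|,|\Ga'|\}^3$.
\item[\bf C.2] If $\Ga'$ is a nonempty proper subfamily of a contour $\Ga$, and
its hull contains no endpoint of $\Ga\setminus\Ga'$, then
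$\dist(\Ga',\Ga\setminus\Ga')\le c|\Ga'|^3$.
\end{itemize}
If C.2 failed, splitting $\Ga$ would give a finer partition into separated
classes.

\subsection{Energy}

The density count in the next proof is that of \cite{CFMP}. We apply it to the
whole contour at once.

\begin{thm}\label{thm:energy}
If $\Ga$ is a contour of $\uT$, then
\[
H(\uT)-H(\uT\setminus\Ga)\ge\frac\zeta2\sum_{T\in\Ga}h(|T|).
\]
\end{thm}

\begin{proof}
The family $\Ga$ is itself a configuration, obtained by erasing the other
triangles. Erasing its own triangles in order of increasing length, we get from
Lemma \ref{lem:erase}, with $\delta=0$, and from \eqref{W}
\begin{equation}\label{self}
H(\Ga)\ge\sum_{T\in\Ga}W(|T|)\ge16+\zeta\sum_{T\in\Ga}h(|T|).
\end{equation}

Let $m=|\Ga|$, and let $B$ be the set of sites covered by the contours of $\uT$
of mass less than $m$. We check that $B$ is $1/8$-sparse at each endpoint $a$ of
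$\Ga$. By C.1, a contour of mass $M<m$ has no triangle containing $a$, so if it
meets $(a,a+r)$ it has an endpoint there. Choose one such endpoint for each of
these contours. By C.1 again, the chosen points are more than $cM^3$ from one
another and from $a$. There are thus at most $r/(cM^3)$ such contours, and they
cover at most $r/(cM^2)$ sites. Now sum over $M$ using \eqref{c}, and argue in
the same way for $(a-r,a)$.

Erasing $\Ga$ flips the set $A$ of sites covered by an odd number of its
triangles. Say that a bond is cut if it has exactly one end in $A$. The cut bonds
have total weight $H(\Ga)$, and each of them straddles an endpoint of $\Ga$. By
C.1, a cut bond of length at most $cm^3$ straddles no endpoint of another contour
of mass at least $m$. By \eqref{parity}, such a bond is broken in $\uT$ unless it
has an end in $B$.

Since $|A|\le m$, the cut bonds longer than $cm^3$ have weight at most
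$2m\sum_{r>m^3}r^{-3/2}\le4$. For fixed $x$, the sites $y>x$ such that $\{x,y\}$
is cut form disjoint intervals, each beginning at an endpoint of $\Ga$. By
\eqref{abel}, the cut bonds whose right end is in $B$ have weight at most
$H(\Ga)/8$, and the same holds for left ends. The unbroken cut bonds therefore
have weight at most $H(\Ga)/4+4$, so that
\[
H(\uT)-H(\uT\setminus\Ga)\ge H(\Ga)-2\big(H(\Ga)/4+4\big)=\tfrac12H(\Ga)-8 .
\]
The theorem follows from \eqref{self}.
\end{proof}

\subsection{Entropy}

We describe a contour by the gaps between its consecutive endpoints, as in
\cite{FS}. One double counting then replaces the trees of \cite{CFMP}. The
notation $0\in\Ga$ means that a triangle of $\Ga$ contains the origin.

\begin{thm}\label{thm:entropy}
For $b$ large enough, depending on $\al$ and $c$, and for all $m\ge1$,
\[
\sum_{\Ga:\ |\Ga|=m,\ 0\in\Ga}w_b(\Ga)\le2m\,e^{-b\,h(m)},
\]
where the sum is over contours.
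\end{thm}

\begin{proof}
Let $\Ga=\{T_0,\dots,T_n\}$ have mass $m$, with $T_0$ a longest triangle, and put
$S=\sum_{i=1}^nh(|T_i|)$. On $[1,\infty)$ the function $h$ is concave and
satisfies $Lh'(L)\le h(L)/2$. Hence
\[
h(m)\le h(|T_0|)+h'(|T_0|)\sum_{i=1}^n|T_i|\le h(|T_0|)+S/2 ,
\]
which gives
\begin{equation}\label{concave}
w_b(\Ga)\le e^{-b\,h(m)}e^{-bS/2}.
\end{equation}

The endpoints of $\Ga$ delimit $2n+1$ gaps. Mark a longest gap among those inside
$T_0$, and call $g_1,\dots,g_{2n}$ the lengths of the unmarked gaps, from left to
right. We claim that for every real $s\ge1$
\begin{equation}\label{double}
\#\{j:\ g_j>cs^3\}\le2\sum_{i=1}^n\min\{1,|T_i|/s\}.
\end{equation}
To see this, split the endpoints into groups by cutting at all the gaps longer
than $cs^3$. The two endpoints of $T_0$ fall in different groups exactly when the
marked gap is cut. In both cases, the left side of \eqref{double} is the number
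of groups which contain no endpoint of $T_0$. Take such a group, and let $\Ga'$
be the family of the triangles with an endpoint in it. If one of them has its
other endpoint outside the group, its length exceeds $cs^3\ge s$. If not, C.2
applies to $\Ga'$ and gives $|\Ga'|>s$. Either way
$\sum_{T\in\Ga'}\min\{1,|T|/s\}\ge1$. A triangle is counted by at most two
groups, and \eqref{double} follows.

Integrating \eqref{double} against $ds/s$ over $[1,\infty)$, we get
\[
\frac13\sum_{j=1}^{2n}\ln(g_j/c)\le2\sum_{i=1}^n(1+\ln|T_i|).
\]
By \eqref{hlog}, this yields $\sum_j\ln(2g_j)\le CS$ with
$C=6/\kappa+2\ln(2c)$. Therefore
\begin{equation}\label{gaps}
e^{-bS/2}\le\prod_{j=1}^{2n}(2g_j)^{-b/(2C)}.
\end{equation}

It remains to count the contours with given $m$, $n$ and $g_1,\dots,g_{2n}$.
There are at most $4^n$ patterns of left and right endpoints, and the pattern
determines the pairing, since the triangles are nested or disjoint. There are
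$2n+1\le4^n$ places for the marked gap. Its length is then determined by $m$,
because it lies in at least one triangle. Finally, there are at most $m$ choices
for the site which is the origin. By \eqref{concave} and \eqref{gaps}, the sum in
the theorem is at most
\[
m\,e^{-b\,h(m)}\sum_{n\ge0}\Big(4\sum_{g\ge1}(2g)^{-b/(2C)}\Big)^{2n},
\]
and the series in $n$ is at most $2$ when $b$ is large.
\end{proof}

\appendix
\section{}\label{app}

We prove \eqref{W}. Counting the bonds by their length,
$E(L)=\sum_{r\ge1}\min\{r,L\}J(r)$. Splitting an interval of $2L$ sites into its
two halves, $E(2L)=2E(L)-P(L)$. Hence
\[
W(L)=6E(L)-4E(2L).
\]
Suppose first that $J(1)=1$. Comparison with integrals gives, as $L\to\infty$,
\[
E(L)\sim\frac{L^\al}{\al(1-\al)}\quad\text{if }\al>0,\qquad\qquad
E(L)=\ln L+O(1)\quad\text{if }\al=0 .
\]
In both cases
\[
W(L)/E(L)\to6-4\cdot2^\al\ge6-4\sqrt2>1/3 .
\]
Consequently $\lim W(L)/L^\al>4/3$ if $\al>0$, while $W(L)=2\ln L+O(1)$ if
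$\al=0$. The functions $W-E/4$ and $W-\zeta h$ are thus bounded from below on the
positive integers. Increasing $J(1)$ by $t$ adds $t$ to $E(L)$ and $2t$ to
$W(L)$, for every $L$. So \eqref{W} holds once $t$ is large enough. \qed

\end{document}
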